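\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}

\title{Delaunay unduloids for an arbitrary Wulff shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every unduloid of Delaunay is parallel to a chain of convex spindles of constant Gauss curvature. For anisotropic surface energies, unduloids are known when the Wulff shape is special enough to reduce the problem to an ordinary differential equation. In this paper we will construct them for every smooth Wulff shape $W\subset\R^3$ of positive curvature, with no symmetry assumption. For each nonzero vector $\Phi$ in the interior of the projection body of $W$ we obtain a periodic, properly embedded annulus $\U(\Phi)$ with anisotropic mean curvature $1$ and flux $\Phi$. We will also prove a converse. If a surface with anisotropic mean curvature $1$ cuts each plane of a parallel family transversally along one closed curve of rotation index $\pm1$, then it is a cylinder or a translate of some $\U(\Phi)$. No periodicity, curvature bound or growth condition is assumed. We end with the round case, which shows that the condition on the rotation index is needed.
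\end{abstract}

\maketitle

\section{Introduction}

Figure \ref{fig} shows the construction studied in this paper. A convex body $K$ with two vertices is reflected repeatedly through its vertices, and a second convex body $W$ is translated over the resulting chain. One sheet of the envelope of these translates is the surface we want.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.9]
\draw[domain=0:12.566,samples=120] plot(\x,{0.5*sin(\x r)});
\draw[domain=0:12.566,samples=120] plot(\x,{-0.5*sin(\x r)});
\draw[very thick,domain=0:12.566,samples=120] plot(\x,{1.25+0.5*sin(\x r)});
\draw[very thick,domain=0:12.566,samples=120] plot(\x,{-1.25-0.5*sin(\x r)});
\foreach \x in {0,3.1416,6.2832,9.4248,12.566} \fill (\x,0) circle (2pt);
\node at (1.57,0) {\small $K$};
\node at (4.71,0) {\small $2\tau-K$};
\node at (7.85,0) {\small $2\tau+K$};
\node at (11,0) {\small $4\tau-K$};
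\node[below] at (0,-0.1) {\small $0$};
\node[below] at (3.1416,-0.1) {\small $\tau$};
\end{tikzpicture}
\caption{Sketch of a chain of spindles and its unduloid}\label{fig}
\end{figure}

In 1841 Delaunay \cite{De} found the surfaces of revolution with constant mean curvature. Among them are the unduloids, embedded periodic annuli that interpolate between a cylinder and a chain of spheres. In 1989 Korevaar, Kusner and Solomon \cite{KKS} used reflections in planes to prove that cylinders and unduloids are the only properly embedded annuli with nonzero constant mean curvature.

Let $W\subset\R^3$ be a convex body whose boundary is smooth and has positive Gauss curvature, and let $F$ be its support function. It is the {\it Wulff shape} of the energy $\int F(N)\,dA$. For an immersed surface $X$ with unit normal $N$, put $\xi=\nabla F(N)$ and define $S$ by $d\xi=dX\circ S$. The {\it anisotropic mean curvature} is $\Lambda=\operatorname{tr}S$. It is constant exactly when $X$ is critical for the energy under a volume constraint. If $\Lambda$ is a nonzero constant, replacing $X$ by $\Lambda X$ and keeping $N$ reduces us to $\Lambda=1$. The simplest examples with $\Lambda=1$ are $\partial(2W)$ and the {\it cylinders}, which are the translates of $\partial(W+\R v)$, $v\neq0$. When $\Lambda=1$ the form
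\[
\xi\times dX-\tfrac12X\times dX
\]
is closed. On an annulus its period, defined up to sign, is called the {\it flux}.

Several classical theorems are known for every $W$. He, Li, Ma and Ge \cite{HLMG} extended Alexandrov's theorem, Koiso and Palmer \cite{KP4} extended Hopf's theorem, and G\'alvez, Mira and Tassi \cite{GMT} extended the theorems of Hoffman--Osserman--Schoen and Klotz--Osserman. For Delaunay's surfaces less is known. In 2005 Koiso and Palmer \cite{KP1} found the anisotropic unduloids when $W$ is a body of revolution. In 2008 they obtained a rolling construction and treated Wulff shapes of product form, whose horizontal sections are homothetic \cite{KP2,KP3}. Morgan \cite{M} found polyhedral unduloids for the hexagonal prism, and Kuhns and Palmer \cite{KuP} found the helicoidal examples for bodies of revolution. Each of these constructions depends on the special form of $W$. For a general $W$ there is no rotation to reduce the equation and no reflection to prove uniqueness, and to our knowledge even the existence of unduloids has been open. We will settle the existence problem and characterize the resulting surfaces.

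For a convex body $K$ we write $h_K$ for its support function and $\sigma_K$ for its surface area measure on $S^2$, and we put $\sigma=\sigma_W$. The {\it projection body} $\Pi W$ is the centrally symmetric convex body with support function
\[
h_{\Pi W}(v)=\int_{S^2}\max(v\cdot N,0)\,d\sigma(N).
\]
For $|v|=1$ this is the area of the projection of $W$ on $v^\perp$.

Let $K$ be a convex body with interior points, let $y_-\ne y_+$ be points of $K$, and let $C_\pm=\{N\in S^2:h_K(N)=y_\pm\cdot N\}$ and $B=S^2\setminus(C_+\cup C_-)$. We will call $K$ a {\it spindle} with vertices $y_\pm$ and flux $\Phi$ if
\begin{equation}\label{spindle}
\sigma_K=\sigma|_B\qquad\hbox{and}\qquad \Phi=\int_{C_+}N\,d\sigma\neq0 .
\end{equation}
The first condition says that, away from the vertices, $K$ and $W$ have the same Gauss curvature at points with the same normal. The set $C_+\cap C_-$ lies in a great circle and area measures have barycenter zero, so $\int_{C_-}N\,d\sigma=-\Phi$. When $W$ is a ball, spindles are the peaked spheres with two singularities, which are rotational \cite{GHM}. The local theory of such singularities for prescribed curvature is developed in \cite{GJM}.

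\begin{thm}\label{T1}
A spindle with flux $\Phi$ exists if and only if $\Phi$ is a nonzero vector in the interior of $\Pi W$. It is unique up to translation.
\end{thm}

We will place the vertices at $y_-=0$ and $y_+=\tau$, and write $h=h_K$.

\begin{thm}\label{T2}
Let $K$ be the spindle with flux $\Phi$. Then $h$ is $C^1$ away from the origin, and
\[
\U(\Phi)=\bigcup_{j\in\Z}\ \bigl\{\,2j\tau+\nabla F(N)\pm\nabla h(N)\ :\ N\in\overline B\,\bigr\}
\]
is a smooth, properly embedded annulus with $\Lambda=1$, period $2\tau$ and flux $\Phi$. Its Gauss image is $\overline B$. It cuts every plane orthogonal to $\Phi$ transversally along a Jordan curve.
\end{thm}

We will call the pieces with the plus sign {\it bulges} and the others {\it necks}. The next theorem shows that the last property characterizes these surfaces, together with the cylinders.

\begin{thm}\label{T3}
Let $X:\Sigma\to\R^3$ be a connected immersed surface without boundary, with $\Lambda=1$. Suppose that for some unit vector $e$ the function $X\cdot e$ is proper and has no critical points, and that its level curves have rotation index $\pm1$. Then $X$ is an embedding onto a cylinder or onto a translate of $\U(\Phi)$, where $\Phi$ is the flux of $X$.
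\end{thm}

\begin{cor}\label{C}
Let $\Sigma$ be a connected, properly embedded surface with $\Lambda=1$, invariant under a nonzero translation with compact quotient. Then $\Sigma$ is a cylinder or a translate of some $\U(\Phi)$ if and only if its Gauss map omits a pair of antipodal points.
\end{cor}

Theorem \ref{T3} differs from the theorem in \cite{KKS} in that it assumes transversality and does not assume embeddedness. We do not prove that every properly embedded annulus with $\Lambda=1$ is transversal to a family of planes.

The proofs use the parallel map $Y=X-\xi$, written in a frame that turns with the normal. Take coordinates with $e=(0,0,1)$, and for $\theta\in S^1=\R/2\pi\Z$ and $p\in\R$ put
\[
n=(\cos\theta,\sin\theta,0),\quad n'=(-\sin\theta,\cos\theta,0),\quad \nu=n-pe,\quad
\rho(\theta,p)=\frac1{\kappa_W\,|\nu|^4}.
\]
Here $\kappa_W$ is the Gauss curvature of $\partial W$ at the point with normal $\nu/|\nu|$. We will often identify $\nu$ with this unit vector. A function $q(\theta,t)$ determines
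\begin{equation}\label{param}
p=q_t,\qquad Y=q\,n+q_\theta\,n'+t\,e,\qquad X=Y+\nabla F(\nu).
\end{equation}
For functions on $S^1$ let $\cA f=f_{\theta\theta}+f$, $a(f,g)=\frac12\int f\,\cA g\,d\theta$ and $a(f)=a(f,f)$.

\begin{prop}\label{P}
If $q$ is a smooth solution of
\begin{equation}\label{pde}
\rho(\theta,q_t)\,q_{tt}+q_{\theta\theta}+q=0\qquad\hbox{on }S^1\times\R,
\end{equation}
then the map $X$ in \eqref{param} has normal $\nu$ and $\Lambda=1$ wherever it is an immersion. Conversely, every surface satisfying the hypotheses of Theorem \ref{T3} has such a parametrization. Moreover, $A+E$ is constant for every solution, where
\[
A(t)=a(q(\cdot,t))\qquad\hbox{and}\qquad E(t)=\int_{S^1}\int_0^{p(\theta,t)}k\,\rho(\theta,k)\,dk\,d\theta .
\]
\end{prop}

Notice that $A(t)$ is the signed area enclosed by the plane curve $Y(\cdot,t)$. We will say that a smooth solution of \eqref{pde} is a {\it chain} if there is a vector $\tau$ with $T=\tau\cdot e>0$ such that $q_{tt}<0$ for $0<t<T$ and
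\begin{equation}\label{sym}
q(\theta,-t)=-q(\theta,t),\qquad q(\theta,t+2T)=q(\theta,t)+2\tau\cdot n .
\end{equation}

\begin{lem}\label{L1}
(a) If $q$ is a chain, then $Y(S^1\times[0,T])$ bounds a spindle $K$ with vertices $0$ and $\tau$. The normal $\nu$ maps each slab $S^1\times[iT,(i+1)T]$ homeomorphically onto $\overline B$, and its interior diffeomorphically onto $B$. The function $h$ is $C^1$ away from the origin and smooth on $B$, and
\begin{equation}\label{pieces}
X=2j\tau+\nabla(F\pm h)(\nu)\qquad\hbox{for }\ 0\le\pm(t-2jT)\le T .
\end{equation}
(b) Every spindle with $y_-=0$ comes from a chain in this way, with $e=\Phi/|\Phi|$.
\end{lem}

A neck is parametrized by the gradient of a difference of convex functions, so it could a priori have branch points or self-intersections. The next lemma excludes both.

\begin{lem}\label{L2}
Let $K$ be a spindle, let $x\in\R^3$, and let $\varphi(N)=F(N)-h(N)-x\cdot N$ on $S^2$.

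(a) If $\varphi\ge0$ on $C_+\cup C_-$, then $\varphi\ge0$ on $S^2$.

(b) Suppose that $x=\nabla(F-h)(N_0)$ with $N_0\in B$. Then $N_0$ is the only such point of $B$, and $\nabla(F-h)$ is an immersion at $N_0$. Moreover, $\varphi$ takes negative values on both $C_+$ and $C_-$, and $x+s\tau\in W$ for some $s\in[0,1]$.
\end{lem}

Theorem \ref{T3} rests on the following classification. Its main point is that, unless $X$ is a cylinder, the sections of $Y$ must collapse to single points at regular intervals.

\begin{lem}\label{L3}
Let $q$ be any smooth solution of \eqref{pde}. Then either $q_{tt}\equiv0$, or $q$ becomes a chain after a translation of $Y$.
\end{lem}

Some of the tools are classical. Passing from $X$ to $Y$ is Bonnet's construction of parallel surfaces, and $q$ is a partial Legendre transform of $h$, a standard device for Monge--Amp\`ere equations. The proof of Theorem \ref{T1} adapts the variational method of Minkowski and Aleksandrov. The proof of Lemma \ref{L3} uses a two-point maximum principle and an infinitesimal version of the proof of the Brunn--Minkowski inequality by slicing.

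\section{Proof of the results}

We first collect four facts. For convex bodies our reference is \cite{S}.

\smallskip
(F1) The mixed volume $V(K,K,L)=\frac13\int h_L\,d\sigma_K$ of bodies with interior points satisfies Minkowski's inequality $V(K,K,L)^3\ge\vol(K)^2\vol(L)$, with equality only for homothetic bodies. If $g$ is continuous on $S^2$ and $K_\epsilon=\{y:y\cdot N\le h_K(N)+\epsilon g(N)\hbox{ for all }N\in S^2\}$, then Aleksandrov's lemma gives $\frac{d}{d\epsilon}\vol(K_\epsilon)=\int g\,d\sigma_K$ at $\epsilon=0$. See \cite[Sections 7.2 and 7.5]{S}.

\smallskip
(F2) Let $M$ be a convex body with a unique normal at each boundary point. On differences of support functions consider the symmetric bilinear form
\[
\beta(f,g)=3V(f,g,M)=\int f\,d\sigma(g,M).
\]
The restriction of the mixed area measure $\sigma(g,M)$ to an open set depends only on the values of $g$ there. Minkowski's quadratic inequality says that $\beta(h_K,h_L)^2\ge\beta(h_K,h_K)\beta(h_L,h_L)$. For bodies with interior points, equality holds only if $K$ and $L$ are homothetic; see \cite{S1} or \cite[Theorem 2.2]{SvH}. We will use the following consequence:
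\begin{equation}\label{hodge}
\hbox{if }\beta(f,h_M)=0,\hbox{ then }\beta(f,f)\le0,\hbox{ with equality only if $f$ is linear.}
\end{equation}
Indeed, for smooth $f$ and a smooth positively curved $L$, the inequality applied to $h_L+\epsilon f$ and $h_L$ gives $\beta(f,h_L)^2\ge\beta(f,f)\beta(h_L,h_L)$. By approximation this holds for every $f$ and for $L=M$. If $\beta(f,h_M)=\beta(f,f)=0$, semidefiniteness gives $\beta(f,\cdot)=0$. Writing $f=h_K-h_L$, we have equality in the quadratic inequality, and $K$ and $L$ are translates.

\smallskip
(F3) By Wirtinger's inequality, $a(f)\le\frac1{4\pi}(\int f)^2$, and if $\int f=0=a(f)$ then $\cA f=0$. Hence
\begin{equation}\label{wirt}
a(f)\ge0,\quad \cA f\not\equiv0,\quad a(f,g)=0\qquad\Longrightarrow\qquad a(g)\le0 .
\end{equation}
To see this, choose $\lambda$ with $\int(g-\lambda f)=0$, so that $a(g)+\lambda^2a(f)\le0$. It follows that $a(f,g)^2\ge a(f)a(g)$ whenever $a(f)>0$.

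\smallskip
(F4) Let $\psi\not\equiv0$ solve a linear elliptic equation of second order with smooth coefficients on a connected surface. If $\psi$ and $d\psi$ vanish at a point, then $\psi$ vanishes there to a finite order $k\ge2$, and its zero set divides a neighborhood into $2k$ sectors of alternating sign. If $k=2$ the Hessian is nondegenerate \cite{HW,Ch}. We will call such a point a {\it crossing}.

Now let $\psi$ be a continuous function on a sphere or an annulus, with a crossing at $z$, and suppose that $\{\psi>0\}$ is connected. Any two negative sectors at $z$ are separated by a Jordan curve contained in $\{\psi>0\}\cup\{z\}$. So $\{\psi<0\}$ has at least $k$ components. If it has only two, then $k=2$ and there is no other crossing. Indeed, a second crossing would have to be adjacent to both components, but it lies on one side of that Jordan curve.

\pf{Proposition \ref{P}} We have $Y_\theta=(\cA q)\,n'$ and $Y_t=pn+p_\theta n'+e$. Both are orthogonal to $\nu$, and so are the derivatives of $\xi=\nabla F(\nu)$. The cofactor matrix of $D^2F(\nu)$ is $\rho\,\nu\otimes\nu$. Regarding $\theta$ and $p$ as independent variables, this gives
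\begin{equation}\label{areaW}
\partial_\theta\nabla F(\nu)\times\partial_p\nabla F(\nu)=-\rho\,\nu,\qquad\hbox{so that}\qquad N\,d\sigma=\rho\,\nu\,d\theta\,dp .
\end{equation}
In the variables $(\theta,t)$ we obtain
\[
Y_\theta\times Y_t=(\cA q)\,\nu\qquad\hbox{and}\qquad \xi_\theta\times\xi_t=-\rho\,p_t\,\nu .
\]
Where $X$ is an immersion, these are $X_\theta\times X_t$ multiplied by $\det(I-S)$ and by $\det S$. Since $\det(I-S)-\det S=1-\Lambda$, equation \eqref{pde} is equivalent to $\Lambda=1$ there. Also $A'=\int p\,\cA q=-\int p\rho p_t=-E'$.

Now let $X$ be as in Theorem \ref{T3}. The height is a proper submersion onto $\R$, so $\Sigma$ is an annulus. As $N\ne\pm e$, we can write $N=\nu/|\nu|$, which defines $\theta$ and $p$ on $\Sigma$. Let $Y=X-\xi$ and $t=Y\cdot e$. Since $\xi$ is bounded, $t$ tends to $+\infty$ at one end and to $-\infty$ at the other.

On the tangent plane let $Jv=N\times v$, and let $P$ be the restriction of $D^2F(N)$, which is positive definite. Then $S=P\,dN$, and $\operatorname{tr}S=1$ gives $(I-S)^*=J^{-1}SJ$. The tangential part $e^\top$ of $e$ satisfies $Je^\top=-n'/|\nu|$, and $\nabla\theta=|\nu|\,dN(n')$. Since $\nabla t=(I-S)^*e^\top$, we get
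\begin{equation}\label{conj}
J\nabla t=-|\nu|^{-2}P\,\nabla\theta .
\end{equation}
The form $d\theta$ is closed, so $t$ solves the elliptic equation $\operatorname{div}(|\nu|^2J^{-1}P^{-1}J\nabla t)=0$. By the maximum principle no component of $\{t>c\}$ or $\{t<c\}$ is relatively compact, so both sets are connected. By (F4), $t$ has no critical points. By \eqref{conj}, $(\theta,t):\Sigma\to S^1\times\R$ is then a proper local diffeomorphism, hence a covering. The hypothesis on the rotation index makes it a diffeomorphism. Finally put $q=Y\cdot n$. From $dY\cdot\nu=0$ we get $dq=p\,dt+(Y\cdot n')\,d\theta$, which is \eqref{param}. \eop

\pf{Theorem \ref{T1}} If $K$ is a spindle and $v\neq0$, then $\Phi\cdot v\le h_{\Pi W}(v)$. Equality would force $C_+$ to contain a closed hemisphere, which is impossible because $K$ has interior points. So $\Phi$ is interior to $\Pi W$.

Let $K$ and $K'$ be spindles with the same flux. Since $h_{K'}(N)\ge y'_\pm\cdot N$, with equality on $C'_\pm$,
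\[
3V(K,K,K')=\int_{S^2} h_{K'}\,d\sigma-\int_{C_+\cup C_-}h_{K'}\,d\sigma
\le\int_{S^2} h_{K'}\,d\sigma-\Phi\cdot(y'_+-y'_-)=3\vol(K').
\]
By (F1), $\vol(K)\le\vol(K')$. Exchanging the bodies gives equality throughout, so they are translates.

For existence, let $\Phi\ne0$ be interior to $\Pi W$, and choose $\delta\in(0,1)$ with $\Phi\cdot v\le(1-\delta)h_{\Pi W}(v)$ for all $v$. On convex bodies with two marked points $y_\pm\in K$ consider the translation invariant functional
\[
\mathcal J=\int h_K\,d\sigma-\Phi\cdot(y_+-y_-).
\]
For any $y,y'\in K$ we have $\int h_K\,d\sigma\ge h_{\Pi W}(y-y')$. Therefore $\mathcal J\ge\delta\int h_K\,d\sigma\ge c\operatorname{diam}K$ with $c>0$. By Blaschke's selection theorem, $\mathcal J/\vol^{1/3}$ attains a positive minimum $m$. Dilate a minimizer so that $m=3\vol(K)^{2/3}$. Its marked points maximize $\Phi\cdot(y_+-y_-)$, so they are distinct.

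Let $v\in\R^3$ and let $g$ be continuous, with $g>v\cdot N$ on $C_+$ and $g>0$ on $C_-$. For small $\epsilon>0$, the body $K_\epsilon$ of (F1) contains $y_++\epsilon v$ and $y_-$, and its support function is at most $h_K+\epsilon g$. Minimality gives
\begin{equation}\label{EL}
\int g\,d(\sigma-\sigma_K)\ge\Phi\cdot v .
\end{equation}
By continuity this also holds when the inequalities on $g$ are not strict.

Taking $v=0$ shows that $\sigma-\sigma_K$ is nonnegative and concentrated on $C_+\cup C_-$. In particular $\sigma_K$ vanishes on the null sets $\partial C_\pm$. It also vanishes on the interior of $C_\pm$, where $y_\pm$ is the only support point. Hence $\sigma_K=\sigma|_B$. Now use
\[
g(N)=\max\{v\cdot N-k\operatorname{dist}(N,C_+),\ -k\operatorname{dist}(N,C_-)\}
\]
in \eqref{EL} and let $k\to\infty$. We get $\int_{C_+}v\cdot N\,d\sigma\ge\Phi\cdot v$ for every $v$, so the flux is $\Phi$. \eop

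\pf{Lemma \ref{L1}} (a) By \eqref{sym}, $q(\cdot,0)=0$ and $q(\cdot,T)=\tau\cdot n$. Thus $\cA q=0$ and $p_t=0$ for $t\in T\Z$. For $0<t<T$ we have $\cA q>0$, so $q(\cdot,t)$ is the support function of an oval. Since $q$ is concave in $t$, these ovals are the sections of a convex body $K$ bounded by $Y(S^1\times[0,T])$, and
\begin{equation}\label{leg}
h(n-ke)=\max_{0\le t\le T}\bigl(q(\theta,t)-kt\bigr).
\end{equation}
Put $p_-(\theta)=p(\theta,0)$ and $p_+(\theta)=p(\theta,T)$. Apart from the poles $\pm e\in C_\pm$, the sets $C_+$, $B$ and $C_-$ are given by $k\le p_+$, by $p_+<k<p_-$ and by $k\ge p_-$. The assertions about $\nu$ follow from $p_t<0$ and \eqref{sym}. Every normal has a unique support point, so $h$ is $C^1$ and $\nabla h(\nu)=Y$ for $0\le t\le T$. This gives the smoothness on $B$ and, with \eqref{sym}, formula \eqref{pieces}. The identity $Y_\theta\times Y_t=\xi_\theta\times\xi_t$ gives $\sigma_K=\sigma|_B$. The flux is nonzero because $C_+$ has interior points and lies in the hemisphere $\tau\cdot N\ge0$.

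We record an estimate for later use. Since $p_t(\theta,T)=0$, we have $p-p_+\le C(T-t)^2$. By \eqref{leg}, the derivative of $h(\nu)-\tau\cdot\nu$ with respect to $p$ is $T-t$. Therefore, for some $c>0$,
\begin{equation}\label{fold}
h(\nu)-\tau\cdot\nu\ge c\,(p-p_+)^{3/2}\qquad\hbox{for }p_+\le p\le p_- .
\end{equation}

(b) The cones over $C_\pm$ are convex and have interior points, so $\pm\Phi=\int_{C_\pm}N\,d\sigma$ lie in their interiors. Take $e=\Phi/|\Phi|$ and $T=\tau\cdot e$. Let $q(\cdot,t)$ be the support function of the section $K_t$ at height $t\in[0,T]$. The extreme sections are the vertices, $q$ is concave in $t$, and \eqref{leg} holds. The set $B$ is given by $q_t(\theta,T-)<k<q_t(\theta,0+)$. Since $\pm e$ are interior to $C_\pm$, the derivative $q_t$ is bounded. So $q$ is Lipschitz.

Let $f$ be smooth on $S^1$ and let $0\le t_1<t_2\le T$. The length measure of $K_t$ is $\cA q(\cdot,t)$. By the coarea formula,
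\[
\int_{t_1}^{t_2}\!\!\int_{S^1}q\,\cA f\,d\theta\,dt=\int_{\partial K\cap\{t_1<y\cdot e<t_2\}}f(\theta)\,(N\cdot n)\,dA .
\]
By \eqref{leg}, the normals of this part of $\partial K$ are, up to a null set, those with $q_t(\theta,t_2-)<k<q_t(\theta,t_1+)$. On this set $\sigma_K=\sigma$. Put $U(\theta,p)=\int_0^p\rho(\theta,k)\,dk$. Then \eqref{areaW} gives
\begin{equation}\label{weak}
\int_{t_1}^{t_2}\!\!\int_{S^1}q\,\cA f\,d\theta\,dt=\int_{S^1}f\,\bigl[U(\theta,q_t(\theta,t_1+))-U(\theta,q_t(\theta,t_2-))\bigr]\,d\theta .
\end{equation}
Extend $q$ by \eqref{sym}. Identity \eqref{weak} holds in each slab, and the one-sided derivatives agree where two slabs meet. So $q$ is a locally Lipschitz weak solution, on all of $S^1\times\R$, of
\[
\partial_t\,U(\theta,q_t)+q_{\theta\theta}+q=0 .
\]
This equation has smooth coefficients and is uniformly elliptic for bounded gradients. By interior regularity \cite[Chapter 4]{LU}, $q$ is smooth and solves \eqref{pde}.

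Differentiating \eqref{pde} twice shows that $w=q_{tt}$ solves the linear equation $(\rho w)_{tt}+\cA w=0$, where $\rho$ is evaluated along $q$. For $0<t<T$ we have $w\le0$, and $w\not\equiv0$ because the sections are not points. By the strong maximum principle, $w<0$ there. \eop

\pf{Lemma \ref{L2}} The body $M=K+W$ has a unique normal at each boundary point, so (F2) applies. We have
\[
\sigma(\varphi,M)=\sigma_W-\sigma_K=\sigma|_{C_+\cup C_-}.
\]
Let $D$ be a component of $\{\varphi\ne0\}$. Let $\varphi_D$ equal $\varphi$ on $D$ and $0$ elsewhere, and extend it homogeneously. If $\varphi>0$ on $D$, then $h+x\cdot N+\varphi_D$ is convex, because at every point it is touched locally from below by one of the convex functions $F$ and $h+x\cdot N$. If $\varphi<0$ on $D$, then $F-\varphi_D$ is convex for the same reason. So $\varphi_D$ is a difference of support functions. By locality, for distinct components $D$ and $D'$,
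\[
\beta(\varphi_D,\varphi_{D'})=0\qquad\hbox{and}\qquad\beta(\varphi_D,\varphi_D)=\int_{C_+\cup C_-}\varphi_D\,d\sigma .
\]

Call $D$ {\it good} if $\varphi_D\ge0$ on $C_+\cup C_-$. We claim that at most one component is good. Suppose $D$ and $D'$ are both good. Since $\sigma_M\ge\sigma$, there is $c\neq0$ such that $f=\varphi_D+c\,\varphi_{D'}$ satisfies $\beta(f,h_M)=\int f\,d\sigma_M=0$. As $\beta(f,f)\ge0$, statement \eqref{hodge} shows that $f$ is linear and $\beta(f,f)=0$. The last equality forces $f$ to vanish on the interior of $C_+$. So $f=0$, which is absurd.

The set $\{\varphi>0\}$ is not empty, since otherwise $W\subset K+x$, although $K$ has smaller area than $W$. All its components are good. Hence it is connected, and every component of $\{\varphi<0\}$ meets $C_+\cup C_-$. This proves (a).

On the cones over $C_+$ and $C_-$ the function $\varphi$ is convex. So each set $\{\varphi<0\}\cap C_\pm$ is connected or empty, and $\{\varphi<0\}$ has at most two components. On $B$ the positive definite tensors $\nabla^2_{S^2}F+FI$ and $\nabla^2_{S^2}h+hI$ have the same determinant. If $\mathcal C$ is the cofactor matrix of their sum, it follows that
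\[
\operatorname{tr}\bigl(\mathcal C\,(\nabla^2_{S^2}\varphi+\varphi I)\bigr)=0\qquad\hbox{on }B .
\]
The set $B$ is connected. Also $\varphi\not\equiv0$ on $B$, since otherwise the injective map $\nabla F$ would be constant on $\partial C_+$.

If $x=\nabla(F-h)(N_0)$ with $N_0\in B$, then $N_0$ is a crossing of $\varphi$. By (F4) it is the only one, the Hessian of $\varphi$ at $N_0$ is nondegenerate, and $\{\varphi<0\}$ has exactly two components. One of them meets $C_+$ and the other meets $C_-$.

Finally, the sets $\{F<x\cdot N\}$ and $\{F<(x+\tau)\cdot N\}$ are connected subsets of $\{\varphi<0\}$. They contain $\{\varphi<0\}\cap C_-$ and $\{\varphi<0\}\cap C_+$ respectively, so they are disjoint. Thus no plane strictly separates $W$ from the segment $[x,x+\tau]$, and the segment meets $W$. \eop

\pf{Theorem \ref{T2}} By Lemma \ref{L1}, $\U(\Phi)$ is the image of a smooth map $X$ of the form \eqref{param}, with $e=\Phi/|\Phi|$. This map is proper because $X(\theta,t+2T)=X(\theta,t)+2\tau$.

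On the open bulges $X$ is an immersion by \eqref{pieces}, and on the open necks it is an immersion by Lemma \ref{L2}. For $t\in T\Z$ we have $Y_\theta=0$ and $\nu_t=0$. There $X_\theta=D^2F(\nu)\,\nu_\theta$ and $X_t=pn+p_\theta n'+e\ne0$, where $\nu_\theta=n'-p_\theta e$. Since $X_\theta\cdot\nu_\theta>0$ and $X_t\cdot\nu_\theta=0$, these vectors are independent. So $X$ is an immersion everywhere, and $\Lambda=1$. On the circle $t=T$ we have $X=\tau+\xi$. By Stokes' theorem on $\partial W$, the flux is $\frac12\oint\xi\times d\xi=\int_{C_+}N\,d\sigma=\Phi$.

It remains to prove that $X$ is injective. It is injective on each open neck by Lemma \ref{L2}. It is injective on each closed bulge because $K+W$ has a unique normal at each boundary point. To compare different pieces, fix $x\in\R^3$ and for $i\in\Z$ put
\[
\varphi_i(N)=F(N)+(i\tau-x)\cdot N,\qquad
\alpha_i=\begin{cases}\min_{C_+}\varphi_i&\hbox{if $i$ is odd,}\\ \min_{C_-}\varphi_i&\hbox{if $i$ is even.}\end{cases}
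\]
We have $\tau\cdot N\ge0$ on $C_+$ and $\tau\cdot N\le0$ on $C_-$. So $\alpha_i$ is nondecreasing along the odd integers and nonincreasing along the even integers. Number the pieces as in \eqref{pieces}. We will use two observations.
\begin{itemize}
\item If $x$ is on the closed bulge $j$, with normal $N_0\in\overline B$, then $\varphi_{2j}+h\ge0$, with equality at $N_0$. In particular $\alpha_{2j}\ge0$ and $\alpha_{2j+1}\ge0$.
\item If $x$ is on the open neck $k$, then Lemma \ref{L2}(b), applied to $x-2k\tau$, gives $\alpha_{2k-1}<0$, $\alpha_{2k}<0$, and $x-s\tau\in W$ for some $s\in[2k-1,2k]$.
\end{itemize}

Suppose $x$ is on bulge $j$ and neck $k$. The even indices give $k>j$ and the odd indices give $k\le j$, a contradiction.

Suppose $x$ is on two necks $k<l$. By convexity $x-2k\tau\in W$. Then $\varphi_{2k}\ge0$, which contradicts $\alpha_{2k}<0$.

Suppose $x$ is on two bulges $j<l$. Then $\alpha_{2j+1}\ge0$ and $\alpha_{2j+2}\ge\alpha_{2l}\ge0$. Lemma \ref{L2}(a) gives $\varphi_{2j+2}-h\ge0$, that is,
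\[
\varphi_{2j+1}\ge h-\tau\cdot N\ge0 .
\]
At the normal $N_0$ of bulge $j$ we have $\varphi_{2j+1}+(h-\tau\cdot N)=\varphi_{2j}+h=0$. So both terms vanish at $N_0$, and $N_0\in\partial C_+$. The smooth nonnegative function $\varphi_{2j+1}$ then vanishes at least to second order at $N_0$, which contradicts \eqref{fold}.

Thus $X$ is a proper embedding. Its height is a proper submersion of an annulus, so each level set is a Jordan curve. \eop

\pf{Lemma \ref{L3}} We write $q(t)$ for the function $q(\cdot,t)$ on $S^1$, and similarly for $p$ and for $u=U(\theta,p)$. Equation \eqref{pde} reads $u_t=-\cA q$. There is a constant $R$ with $\rho\le R(1+p^2)^{-2}$, so $u$ is bounded.

\smallskip
{\it Step 1: $A\ge0$.} Consider
\[
\Delta=\int_s^tq(r)\,dr,\qquad \delta=\cA\Delta=u(s)-u(t),\qquad G(s,t)=a(\Delta).
\]
The nonzero eigenvalues of $\cA$ have absolute value at least $1$. Hence $|G|\le\frac12\|\delta\|_{L^2}^2$, and $G$ is bounded on $\R^2$. With $b=a(q(s),q(t))$ we have
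\[
G_{tt}=2A(t)+\int p(t)\,\delta\,d\theta,\qquad G_{ss}=2A(s)-\int p(s)\,\delta\,d\theta,\qquad G_{st}=-2b .
\]
Since $|k-p|\ge|U(\theta,k)-U(\theta,p)|/R$,
\[
E(s)-E(t)-\int p(t)\,\delta\,d\theta=\int_{S^1}\int_{p(t)}^{p(s)}(k-p(t))\,\rho(\theta,k)\,dk\,d\theta\ \ge\ \frac{\|\delta\|^2_{L^2}}{2R}\ \ge\ \frac{|G|}R .
\]
The same holds with $s$ and $t$ exchanged. The first integral gives $E(s)-E(t)=A(t)-A(s)$, and therefore
\[
D^2G\le \mathcal M-\frac{|G|}R\,I,\qquad \mathcal M=\begin{pmatrix}3A(s)-A(t)&-2b\\-2b&3A(t)-A(s)\end{pmatrix}.
\]
The matrix $\mathcal M$ is never positive definite. Indeed, if its diagonal entries are positive, then so are $A(s)$ and $A(t)$. By (F3), $b^2\ge A(s)A(t)$, and then $\det\mathcal M\le-3(A(s)-A(t))^2\le0$. So at every point $D^2G$ has an eigenvalue that is at most $-|G|/R$.

For $\epsilon>0$ the function $G+\epsilon(s^2+t^2)$ attains its minimum. At that point $D^2G\ge-2\epsilon I$, so $|G|\le2\epsilon R$. Hence $G+\epsilon(s^2+t^2)\ge-2\epsilon R$ everywhere. Letting $\epsilon\to0$ gives $G\ge0$, and so $A(t)=\lim_{s\to t}G(s,t)/(t-s)^2\ge0$.

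\smallskip
{\it Step 2: some sections are points.} We have
\[
A'=2a(q,p)\qquad\hbox{and}\qquad A''=2a(p)-\int\rho\,p_t^2\,d\theta .
\]
Suppose $A(t)=0$. By Step 1, $A'(t)=0$ and $A''(t)\ge0$. If $\cA q(t)=-\rho p_t$ were not identically zero, \eqref{wirt} would give $a(p)\le0$ and hence $A''(t)<0$. So at every zero of $A$ we have $\cA q=0$ and $p_t=0$, and $Y(\cdot,t)$ is constant. In particular $q_{tt}\equiv0$ if $A\equiv0$.

Otherwise take a maximal interval where $A>0$. There $2AA''\le(A')^2$ by (F3), so $\sqrt A$ is concave. If the interval were unbounded, $A$ would have a positive lower bound on a half-line. By (F3), so would $|\int q\,d\theta|$. This is impossible, since $\frac d{dt}\int u\,d\theta=-\int q\,d\theta$ and $u$ is bounded.

After a translation the interval is $(0,T)$, with $Y(\cdot,0)=0$ and $Y(\cdot,T)=\tau$. The functions $-q(\theta,-t)$ and $2\tau\cdot n-q(\theta,2T-t)$ solve \eqref{pde}. They have the same Cauchy data as $q$ on $t=0$ and on $t=T$ respectively. The difference of two solutions satisfies a linear elliptic equation, so by unique continuation both functions equal $q$. This gives \eqref{sym}.

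\smallskip
{\it Step 3: $p_t$ does not vanish for $0<t<T$.} With $\rho$ evaluated along $q$, consider on $S^1\times[0,T]$ the form
\[
\mathcal Q(\psi)=\int_0^T\Bigl(\int\rho\,\psi_t^2\,d\theta-2a(\psi)\Bigr)dt .
\]
We claim that $\mathcal Q(\psi)\ge0$ for every smooth $\psi$ with $\int_0^Ta(q,\psi)\,dt=0$. Put
\[
\lambda(t)=-\frac2{A(t)}\int_0^ta(q,\psi)\,dr\qquad\hbox{and}\qquad\chi=\psi+\lambda p .
\]
At $0$ and $T$ the integral vanishes at least to second order. The function $A$ vanishes there exactly to second order, because $\sqrt A$ is concave. So $\lambda$ is smooth on $[0,T]$. By its definition, $2a(q,\chi)=-\lambda'A$. Using $2a(q,f)=-\int\rho\,p_tf\,d\theta$ we compute
\[
\frac d{dt}\bigl[4\lambda\,a(q,\psi)+2\lambda^2a(q,p)\bigr]=4\lambda'a(q,\chi)+2a(\chi)-2a(\psi)-\int\rho\,(2\lambda p_t\psi_t+\lambda^2p_t^2)\,d\theta .
\]
The bracket vanishes at $0$ and $T$, so
\[
\mathcal Q(\psi)=\int_0^T\Bigl(\int\rho\,(\psi_t+\lambda p_t)^2\,d\theta+2(\lambda')^2A-2a(\chi)\Bigr)dt .
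\]
By (F3), $a(\chi)\le a(q,\chi)^2/A=\frac14(\lambda')^2A$, which proves the claim.

It follows that the operator $L\psi=-(\rho\psi_t)_t-\cA\psi$, with Neumann boundary conditions, has at most one negative eigenvalue. By Courant's theorem, a nonzero function in its kernel has at most two nodal domains.

For every horizontal vector $v$ the function $\psi=p-v\cdot n$ is in this kernel. Indeed, differentiating \eqref{pde} gives $Lp=0$, and $p_t=0$ on the boundary. Moreover $\psi\not\equiv0$, because $p_t\not\equiv0$. If $p_t$ vanished at an interior point, we could choose $v$ so that $\psi$ and $\psi_\theta$ vanish there too. That point would be a crossing, and by (F4) $\psi$ would have at least three nodal domains.

So $p_t$ has a fixed sign for $0<t<T$. If it is negative, $q$ is a chain. If it is positive, then $p_t<0$ for $-T<t<0$ by \eqref{sym}, and translating $Y$ by $\tau$ produces a chain. \eop

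\pf{Theorem \ref{T3} and Corollary \ref{C}} By Proposition \ref{P}, the surface in Theorem \ref{T3} is given by a solution $q$ of \eqref{pde}. If $q_{tt}\equiv0$, then also $\cA q\equiv0$, so $Y=y_0+tv$ for constant vectors $y_0$ and $v$. The normal runs once over the great circle orthogonal to $v$, and $X$ is an embedding onto $y_0+\partial(W+\R v)$. Otherwise, by Lemma \ref{L3}, we may assume that $q$ is a chain. By Lemma \ref{L1}(a), $X$ is given by \eqref{pieces} for some spindle. Theorem \ref{T1} and the proof of Theorem \ref{T2} show that $X$ is an embedding onto $\U(\Phi)$ and has flux $\Phi$. The sign of $\Phi$ does not matter, since exchanging the vertices only translates the surface.

For the corollary, suppose that the Gauss map omits $\pm e$. The period is not orthogonal to $e$, since otherwise the height would attain a maximum. So the height is a proper submersion whose level sets are Jordan curves, and Theorem \ref{T3} applies. The converse is clear for cylinders and is contained in Theorem \ref{T2} for $\U(\Phi)$. \eop

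\section{Some examples in the round case}

Let $W$ be the unit ball. Then $\Lambda=1$ means mean curvature $\frac12$, and $\Pi W$ is the ball of radius $\pi$. For $0<b<1$, rotating the curve
\[
\Bigl(b\cos s,\ 0,\ \int_0^s\sqrt{1-b^2\sin^2r}\,dr\Bigr),\qquad |s|\le\frac\pi2,
\]
about the vertical axis produces a spindle with $C_\pm=\{\pm N\cdot e\ge b\}$ and flux $\Phi=\pi(1-b^2)\,e$. The surface $\U(\Phi)$ is the Delaunay unduloid with neck radius $1-b$ and bulge radius $1+b$. By Theorem \ref{T1}, these are all the surfaces $\U(\Phi)$ up to rigid motions.

The same case shows that the hypothesis on the rotation index cannot be removed from Theorem \ref{T3}. A helicoidal surface with nonzero pitch is transversal to the planes orthogonal to its axis. Among the helicoidal surfaces of nonzero constant mean curvature there are noncylindrical ones whose sections by these planes are closed curves \cite{HR,Pe}. After scaling, they satisfy all the other hypotheses of Theorem \ref{T3}, but their images are not surfaces of revolution.

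\end{document}
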